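# The bidirected and hypergraphic Steiner relaxations agree on quasi-bipartite graphs: a proof from Menger's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakrabarty, Könemann and Pritchard proved that the bidirected cut relaxation and the hypergraphic relaxation of the Steiner tree problem have the same value on quasi-bipartite graphs. We give a short proof whose only tool is Menger's theorem. Each terminal in turn chooses disjoint paths to the root, and these paths determine which full components it joins. Two supplementary sections give short proofs of the other equivalences and of the sparsity theorem from the same paper.

## 1. Introduction

Let $G=(V,E)$ be a connected graph with costs $c\ge 0$, a set $R\subseteq V$ of at least two *terminals*, and a *root* $r\in R$. The other vertices are *Steiner vertices*. The instance is *quasi-bipartite* if no edge joins two Steiner vertices. A vertex set is *valid* if it contains a terminal but not $r$.

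Replace each edge by two opposite arcs of the same cost. The *bidirected cut relaxation* is

$$\min\Big\{\sum_a c_ax_a:\ x\ge0,\ \sum_{a\text{ leaves }U}x_a\ge1\ \text{ for all valid }U\subseteq V\Big\}.\tag{B}$$

A *full component* is a subtree of $G$ whose leaves are terminals and whose other vertices are Steiner vertices. A single terminal counts as a full component of cost $0$. Let $\mathcal K$ be the family of terminal sets of full components. For $K\in\mathcal K$, let $C_K$ be the least cost of a full component with terminal set $K$.

A pair $(K,h)$ with $h\in K\in\mathcal K$ *leaves* $U$ if $K$ meets $U$ and $h\notin U$. The *directed hypergraphic relaxation* of Polzin and Vahdati Daneshmand [5] is

$$\min\Big\{\sum_{(K,h)}C_Ky_{K,h}:\ y\ge0,\ \sum_{(K,h)\text{ leaves }U}y_{K,h}\ge1\ \text{ for all valid }U\subseteq R\Big\}.\tag{D}$$

**Theorem 1** (Chakrabarty, Könemann and Pritchard [1]). *On every quasi-bipartite instance, $\mathrm{OPT}(B)=\mathrm{OPT}(D)$.*

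### Previous proofs

The inequality $\mathrm{OPT}(B)\le\mathrm{OPT}(D)$ is easy and holds in every graph [5]. The reverse inequality has been treated in four papers.

- **Chakrabarty, Könemann and Pritchard [1]** pass to the dual programs, uncross an optimal solution to make it laminar, and lift it over one Steiner vertex at a time. They show that the lifting exists using Farkas' lemma, Ghouila-Houri's criterion for total unimodularity, and an analysis of the integral multipliers.
- **Fung, Georgiou, Könemann and Sharpe [2]** give another proof, which allows asymmetric costs and intersecting supermodular requirements. From the equality of values and an analysis of three kinds of tight cuts, they obtain a polynomial-time conversion of solutions.
- **Goemans, Olver, Rothvoß and Zenklusen [3]** convert an optimal solution of (B) greedily, transferring weight from arcs to one component at a time.
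- **Feldmann, Könemann, Olver and Sanità [4]** extend the theorem to graphs in which no Steiner vertex has three Steiner neighbours. They pass to an undirected reformulation of (B) due to Goemans and Myung [6], and extract one component at a time by analysing tight constraints.

### What is new

We give a new proof of Theorem 1, contained entirely in Section 2. It uses no dual program, uncrossing, tight sets, total unimodularity or reformulation of either relaxation.

The earlier conversions build *one component at a time*. Such a step affects the cuts of all terminals, so it takes work to find a component that can safely be removed. We build all components together, *one terminal at a time*. Such a step changes only arcs out of one terminal, so only that terminal's connectivity needs to be checked.

The proof also preserves denominators: every $1/k$-integral solution of (B) yields a $1/k$-integral solution of (D) of no greater cost. I have not seen this refinement stated before.

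Sections 3 and 4 are not needed for Theorem 1. Section 3 reproves that (D) has the same value as the other hypergraphic relaxations in [1], so the equivalence is obtained in every form stated there. Section 4 reproves the structure theorem of [1] for basic solutions.

We do not treat running times or the extension in [4]. Nor do we treat the separate integrality gap bounds of [1], which were superseded by [3].

## 2. Proof of Theorem 1

Digraphs may have parallel arcs but no loops. Paths are directed and simple. We use Menger's theorem: there are $k$ arc-disjoint paths from $u$ to $r$ if and only if at least $k$ arcs leave every set that contains $u$ but not $r$.

A *star* with *head* $h\in R$ and a nonempty set of *tails* $T\subseteq R\setminus\{h\}$ is either

- a single arc $t\to h$, where $T=\{t\}$, or
- one arc $t\to v$ for each $t\in T$, together with one arc $v\to h$, where $v$ is a Steiner vertex.

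The star *leaves* $U\subseteq R$ if $T$ meets $U$ and $h\notin U$.

**Lemma 2.** *Let $H$ be a digraph on the terminals and some Steiner vertices, with no arc joining two Steiner vertices. Suppose that*

$$\text{at least $k$ arcs leave every valid set.}\tag{$*$}$$

*Then $H$ contains arc-disjoint stars such that at least $k$ of them leave every valid $U\subseteq R$. Moreover, these stars have $k(|R|-1)$ tails in total.*

The last sentence is used only in Section 3.

*Proof.* By Menger's theorem, $(*)$ says that every terminal $u\neq r$ has $k$ arc-disjoint paths to $r$. This remains true if we delete the arcs out of $r$ and subdivide every arc that enters a terminal. Do so, and call the subdividing vertices *ports*. Each port $p$ has exactly one outgoing arc, which enters a terminal $h(p)$. Every arc out of a Steiner vertex now enters a port.

Perform the following step for each terminal $u\ne r$ in turn.

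> Choose $k$ arc-disjoint paths from $u$ to $r$ in the current digraph. Delete the arcs out of $u$ that they do not use. Whenever one of the paths begins $u\to v\to p$ with $v$ a Steiner vertex, redirect its first arc so that it becomes $u\to p$.

**The step preserves $(*)$.** A valid set containing $u$ is left by each of the $k$ paths, which survive, possibly shortened. A valid set not containing $u$ is left by the same arcs as before, since only arcs out of $u$ have changed.

The $k$ paths pass through different ports, because a port has only one outgoing arc. None of them returns to $u$. So from this step onwards, the arcs out of $u$ go to $k$ different ports $p$, each with $h(p)\neq u$.

At the end, consider a port $p$ that is entered from at least one terminal. Take the arc of $H$ that $p$ subdivides, together with the arcs of $H$ that were redirected to $p$. They form a star whose head is $h(p)$ and whose tails are the terminals with an arc to $p$. Different ports give arc-disjoint stars, and there are $k(|R|-1)$ tails in total.

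Let $U\subseteq R$ be valid. In the final digraph, take $k$ arc-disjoint paths from a terminal of $U$ to $r$. They alternate between terminals and ports. So each contains a segment $t\to p\to h(p)$ with $t\in U$ and $h(p)\notin U$. These $k$ ports are different, and their stars leave $U$. ∎

*Proof of Theorem 1.* Let $x$ be an optimal vertex of (B). It is rational, so $kx$ is integral for some positive integer $k$. Apply Lemma 2 to the digraph with $kx_a$ copies of each arc $a$, and put

$$y_{K,h}=\tfrac1k\cdot\#\{\text{stars with head $h$ and tail set }K\setminus\{h\}\}.$$

Then $y$ is feasible for (D). A star with terminal set $K$ is an oriented full component, so its arcs cost at least $C_K$. The stars are arc-disjoint, so $y$ costs at most as much as $x$.

Conversely, as in [5], let $y$ be feasible for (D). For each pair $(K,h)$, orient a cheapest full component on $K$ towards $h$, and add weight $y_{K,h}$ to each of its arcs. The resulting vector $x$ has the same cost as $y$. If $U\subseteq V$ is valid and $(K,h)$ leaves $U\cap R$, then the oriented component contains a path from $U$ to its complement. Hence $x$ is feasible for (B). ∎

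## 3. The other hypergraphic relaxations

From now on $G$ need not be quasi-bipartite. For a partition $\pi$ of $R$, let $|\pi|$ be its number of parts. Let $\mathrm{rc}^\pi_K$ be the number of parts meeting $K$, minus one. Write $z^+=\max(z,0)$. Consider these constraints on $x\in\mathbb R_{\ge0}^{\mathcal K}$:

$$\sum_K x_K\,\mathrm{rc}_K^\pi\ge|\pi|-1\qquad\text{for all partitions $\pi$ of }R,\tag{1}$$

$$\sum_K x_K(|K|-1)=|R|-1,\tag{2}$$

$$\sum_K x_K(|K\cap U|-1)^+\le|U|-1\qquad\text{for all nonempty }U\subseteq R.\tag{3}$$

Minimizing $\sum_K C_Kx_K$ gives three relaxations:

- the *partition relaxation* (P), subject to (1) [7];
- the *bounded partition relaxation* (P′), subject to (1) and (2) [1];
- the *subtour relaxation* (S), subject to (2) and (3) [8].

**Theorem 3** ([1]; the equality of the values of (S) and (D) is from [5]). *The programs (P′) and (S) have the same feasible region, and*

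$$\mathrm{OPT}(P)=\mathrm{OPT}(P')=\mathrm{OPT}(S)=\mathrm{OPT}(D).$$

The proofs in [1] use an uncrossing technique for partitions or a hypergraph orientation theorem. We use Lemma 2 and the following lemma instead. Its proof is the standard greedy argument behind Dilworth truncation (see [9, Chapter 48]).

For $z\in\mathbb R^{\mathcal K}$ and $m\in\mathbb R^R$, write

$$g_z(U)=\sum_{K:\,K\cap U\neq\emptyset}z_K,\qquad m(U)=\sum_{i\in U}m_i.$$

Counting the parts that meet each $K$ gives

$$\sum_K z_K\,\mathrm{rc}^\pi_K=\sum_{U\in\pi}g_z(U)-g_z(R).\tag{4}$$

**Lemma 4.** *Let $x$ be feasible for (P). There is $m\in\mathbb R^R$ such that $s(U):=g_x(U)-1-m(U)$ is nonnegative for all nonempty $U\subseteq R$, and $s(R)=0$. Call a nonempty set $U$ tight if $s(U)=0$. Then:*

*(i) the union and the intersection of two intersecting tight sets are tight;*

*(ii) equality holds in (1) for $\pi$ if and only if every part of $\pi$ is tight.*

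*Proof.* Start with $m\equiv-1$, so that $s\ge0$ on nonempty sets. Raise each coordinate of $m$ in turn as far as this condition allows. Afterwards every terminal lies in a tight set.

For each $K$, the indicator of $K\cap U\ne\emptyset$ is submodular in $U$. So if $U$ and $W$ are tight and intersect, then

$$0=s(U)+s(W)\ge s(U\cap W)+s(U\cup W)\ge0.\tag{5}$$

This proves (i), and shows that the maximal tight sets partition $R$. By (4), every partition $\pi$ satisfies

$$\sum_{U\in\pi}s(U)-s(R)=\sum_Kx_K\,\mathrm{rc}_K^\pi-(|\pi|-1)\ge0.$$

Taking $\pi$ to be the partition into maximal tight sets gives $s(R)=0$. The same identity then gives (ii). ∎

We also use the supply–demand form of Hall's theorem [10]. Suppose a bipartite graph has nonnegative supplies on one side and nonnegative demands on the other, with equal totals. If the demand of every set of demand vertices is at most the supply of its neighbours, then there are nonnegative edge weights that meet all supplies and demands exactly.

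*Proof of Theorem 3.* Clearly $\mathrm{OPT}(P)\le\mathrm{OPT}(P')$. Three claims remain.

**Claim: $\mathrm{OPT}(D)\le\mathrm{OPT}(P)$.** Let $x$ be feasible for (P), and take $m$ from Lemma 4. Obtain $b$ from $m$ by adding $1$ to the coordinate of $r$. Then $b(U)\le g_x(U)$ for all $U$, and $b(R)=g_x(R)=\sum_Kx_K$. In particular,

$$b_h=b(R)-b(R\setminus\{h\})\ge g_x(R)-g_x(R\setminus\{h\})\ge0.$$

Give each $K$ supply $x_K$, give each terminal $h$ demand $b_h$, and join $K$ to its elements. Hall's theorem yields $y\ge0$ with $\sum_{h\in K}y_{K,h}=x_K$ and $\sum_{K\ni h}y_{K,h}=b_h$. This $y$ has the same cost as $x$. The pairs leaving a valid set $U$ have total weight $g_x(U)-b(U)=1+s(U)\ge1$.

**Claim: $\mathrm{OPT}(P')\le\mathrm{OPT}(D)$.** Let $y$ be an optimal vertex of (D), and choose a positive integer $k$ with $ky$ integral. Build a digraph on $R$ and new Steiner vertices as follows. For each $(K,h)$, create $ky_{K,h}$ Steiner vertices, each with an arc from every terminal in $K\setminus\{h\}$ and an arc to $h$. This digraph satisfies $(*)$, by the argument in the last paragraph of Section 2.

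Apply Lemma 2, and let $kx_K$ be the number of stars with terminal set $K$. A vertex created for $(K,h)$ has one outgoing arc, so it lies in at most one star. The terminal set $K'$ of that star is a subset of $K$. Pruning a cheapest full component on $K$ shows that $K'\in\mathcal K$ and $C_{K'}\le C_K$. Hence $x$ costs at most as much as $y$.

The count of tails in Lemma 2 is exactly (2). For (1), note that a star with terminal set $K$ leaves exactly $\mathrm{rc}^\pi_K$ parts of $\pi$. Each of the $|\pi|-1$ parts not containing $r$ is left by at least $k$ stars.

**Claim: (P′) and (S) have the same feasible region.** Here we follow [1]. For every $K$ and $\pi$,

$$|K|-1=\mathrm{rc}^\pi_K+\sum_{U\in\pi}(|K\cap U|-1)^+.$$

So, given (2), the slack of $\pi$ in (1) is the sum of the slacks of its parts in (3). Thus (3) implies (1). Singletons have slack zero in (3), so applying (1) to the partition consisting of $U$ and singletons gives (3) for $U$. ∎

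By Theorems 1 and 3, all five relaxations have the same value on quasi-bipartite instances.

## 4. Basic solutions of the partition relaxation

Call a partition *tight* for $x$ if it satisfies (1) with equality. A *chain* is a family of partitions totally ordered by refinement.

**Theorem 5** ([1]). *Let $x$ be a vertex of (P), and let $\mathcal C$ be a maximal chain of tight partitions other than $\{R\}$. Then $x$ is the only vector that vanishes outside $\operatorname{supp}(x)$ and satisfies (1) with equality for all $\pi\in\mathcal C$. In particular, $|\operatorname{supp}(x)|\le|\mathcal C|\le|R|-1$.*

Lemma 4 reduces this to ordinary uncrossing of sets, in the style of Jain [11]. It was observed in [3] that set uncrossing gives the support bound for (S).

*Proof.* By Lemma 4, the coarsest common refinement of two tight partitions is tight. So there is a finest tight partition $\pi_0$. List $\mathcal C$ together with $\{R\}$ from fine to coarse as $\pi_0,\pi_1,\dots,\pi_t=\{R\}$.

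By Lemma 4(ii), merging parts of a tight partition into a tight set gives a tight partition. Maximality of the chain therefore has two consequences:

- $\pi_j$ arises from $\pi_{j-1}$ by merging some parts into a single set $L_j$;
- a tight subset of $L_j$ that is a union of parts of $\pi_{j-1}$ is either one such part or $L_j$ itself.

Let $d$ vanish outside $\operatorname{supp}(x)$ and satisfy $\sum_Kd_K\mathrm{rc}_K^{\pi_j}=0$ for all $j$. (For $j=t$ this is automatic.) We must show that $d=0$.

Let $\mathcal T$ be the family of tight sets that are unions of parts of $\pi_0$. It contains every part of every tight partition. For $U\in\mathcal T$ put

$$\varphi(U)=\sum_{A\in\pi_0,\ A\subseteq U}g_d(A)-g_d(U).$$

If $U,W\in\mathcal T$ intersect, then equality holds in (5). So the submodular inequality is an equality for each $K\in\operatorname{supp}(x)$ separately, and hence

$$\varphi(U)+\varphi(W)=\varphi(U\cap W)+\varphi(U\cup W).\tag{6}$$

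By (4), every tight partition $\pi$ satisfies

$$\sum_Kd_K\,\mathrm{rc}^\pi_K=\varphi(R)-\sum_{U\in\pi}\varphi(U).\tag{7}$$

By definition $\varphi$ vanishes on the parts of $\pi_0$. Applying (7) to $\pi_0,\pi_1,\dots$ in turn gives first $\varphi(R)=0$ and then $\varphi(L_j)=0$ for every $j$. So $\varphi$ vanishes on every part of every $\pi_j$.

Now let $U\in\mathcal T$, and let $U_j$ be the union of the parts of $\pi_j$ that meet $U$. Then $U_0=U$ and $U_t=R$. If $L_j$ misses $U$, then $U_j=U_{j-1}$. Otherwise $U_j=U_{j-1}\cup L_j$. By induction, every $U_j$ lies in $\mathcal T$. In the second case the tight set $U_{j-1}\cap L_j$ is either a part of $\pi_{j-1}$ or $L_j$ itself, so (6) gives $\varphi(U_j)=\varphi(U_{j-1})$. Therefore $\varphi(U)=\varphi(R)=0$.

By (7), $\sum_Kd_K\mathrm{rc}^\pi_K=0$ for every tight $\pi$. So $x\pm\varepsilon d$ are both feasible for small $\varepsilon>0$. Since $x$ is a vertex, $d=0$. ∎
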